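\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[A short proof of relaxation in the thin-film equation]{A short proof of relaxation to equilibrium in the thin-film equation with partial wetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Majdoub, Masmoudi and Tayachi on the exponential stability of the parabolic droplet for the one-dimensional thin-film equation with linear mobility and partial wetting. We work in mass Lagrangian coordinates and measure the dissipation through the natural nonlinear multiplier. The error terms are controlled by the observation that the stationary droplet is the diagonal of the Dirichlet Green function of its support. Only calculus and the Cauchy--Schwarz inequality are needed, and the constants are explicit.
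\end{abstract}

\subjclass[2020]{35B40, 35B35, 35K25, 35K65, 35R35, 76A20}
\keywords{Thin-film equation, partial wetting, free boundary problems, Lagrangian variables, stability, decay estimate.}

\maketitle

\section{Introduction}

This note concerns the free boundary problem
\begin{subequations}\label{tfe}
\begin{align}
u_t+(uu_{xxx})_x&=0 &&\text{for $t>0$ and $\lambda_-(t)<x<\lambda_+(t)$},\label{tfe1}\\
u=0,\quad |u_x|&=1 &&\text{for $t>0$ and $x=\lambda_\pm(t)$},\label{tfe2}\\
u_{xxx}&=\dot\lambda_\pm(t) &&\text{for $t>0$ and $x=\lambda_\pm(t)$},\label{tfe3}
\end{align}
\end{subequations}
with initial datum $u_0$. The unknown $u$ is the height of a droplet, and it is positive between the contact points $\lambda_\pm(t)$. As usual, a \emph{smooth} solution is one for which $\lambda_\pm$ are smooth and $u$ is smooth up to the boundary of the region that the droplet occupies.

Equation \eqref{tfe1} is the lubrication limit of the Hele-Shaw flow \cite{GO,KM}, and the nonzero slope in \eqref{tfe2} expresses partial wetting. Weak solutions in this regime were constructed in \cite{Otto}, and classical solutions in \cite{KM}. For the large time behavior under complete wetting we refer to \cite{CT,CU,Gnann} and, in the presence of gravity, to \cite{GI}.

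Under partial wetting, Esselborn \cite{Ess} proved the stability of the wedge $\max\{x,0\}$ by means of relations between an energy and its dissipation, following an approach of Otto and Westdickenberg \cite{OW}. A stability result for shear-thinning fluids was recently obtained in \cite{GLN}. Droplets of finite mass were treated by Majdoub, Masmoudi and Tayachi \cite{MMT}. Our purpose is to give a simpler proof of their main theorem.

The mass and the first moment,
\[
M=\int_{\lambda_-(t)}^{\lambda_+(t)}u\,dx,\qquad \mu=\int_{\lambda_-(t)}^{\lambda_+(t)}xu\,dx,
\]
do not depend on time. Indeed, the flux $uu_{xxx}$ vanishes at the contact points, and
\[
\dot\mu=\int_{\lambda_-}^{\lambda_+}uu_{xxx}\,dx=\Big[uu_{xx}-\tfrac12u_x^2\Big]_{\lambda_-}^{\lambda_+}=0.
\]
The stationary solution with $M=2/3$ and $\mu=0$ is
\[
w(y)=\tfrac12(1-y^2),\qquad -1\le y\le1,
\]
which is denoted by $u^\infty$ in \cite{MMT}. For a solution of mass $2/3$, the mass Lagrangian variable $Z(t,\cdot):[-1,1]\to[\lambda_-(t),\lambda_+(t)]$ and the energy $E$ are defined by
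\begin{equation}\label{MLV}
\int_{\lambda_-(t)}^{Z(t,y)}u(t,x)\,dx=\int_{-1}^y w(s)\,ds,
\qquad
E(t)=\frac12\int_{-1}^1\Big|\partial_y\Big(\frac{\tilde u(t,y)}{w(y)}\Big)\Big|^2dy,
\end{equation}
where $\tilde u(t,y)=u(t,Z(t,y))$.

We prove \cite[Theorem 1.1]{MMT} with the explicit constants $c_0=1/5000$ and $\gamma=10$, which we have not tried to optimize.

\begin{theo}\label{Main}
Let $u$ be a global smooth solution of \eqref{tfe} with $M=2/3$ and $\mu=0$. If $E(0)<1/5000$, then
\[
E(t)\le E(0)\,{\rm e}^{-10t}\qquad\text{for all } t\ge0.
\]
\end{theo}

As in \cite{MMT}, the convergence of the profile, of the Lagrangian map and of the contact points follows.

\begin{cor}\label{Conv}
Under the hypotheses of Theorem \ref{Main}, for every $t\ge0$, each of
\[
\|\tilde u(t)-w\|_\infty,\qquad \|Z_y(t)-1\|_\infty,\qquad |\lambda_\pm(t)\mp1|
\]
is at most $4\sqrt{E(0)}\,{\rm e}^{-5t}$.
\end{cor}

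We take from \cite{MMT} the coordinates, the unknown $g=\tilde u/w-1$ and the idea of testing its equation with $-g_{yy}$. None of the results of that paper is assumed. The proof there (we refer to the arXiv version) splits the equation into a linear part and ten nonlinear terms. The resulting integrals are estimated with Gagliardo--Nirenberg inequalities in several $L^p$ spaces and a logarithmic bound on $g_{yy}$ near the contact points. This leads to a differential inequality containing four different powers of $E$.

Two observations shorten the argument. First, the equation has a compact form in terms of the multiplier $A=(1+g)^2g_{yy}$, so we define the dissipation through $A$ and do not expand around the linear part. Second, the degenerate weight $w$ is exactly the best constant in the classical pointwise bound
\[
f(y)^2\le w(y)\int_{-1}^1f_y^2,\qquad f(\pm1)=0 .
\]
Applied to $f=g$, this bound supplies the factor $\sqrt w$ which the dissipation requires at the contact points. Applied to $f=wA$, it controls $\sqrt w\,A$ uniformly. Four error terms remain, and each is bounded in one line by a multiple of $\sqrt E$ times the dissipation.

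Section 2 passes to Lagrangian coordinates and computes $dE/dt$. Section 3 contains the pointwise bounds, Section 4 the energy estimate, and Section 5 the proofs of Theorem \ref{Main} and Corollary \ref{Conv}. From now on a prime stands for $\partial_y$. Integrals without limits and the norms $\|\cdot\|_p$ are taken over $-1<y<1$. Note that $w'=-y$, $0\le w\le1/2$ and $\int w=2/3$.

\section{Reformulation of the problem}

Throughout, $u$ is a smooth solution of \eqref{tfe} with mass $2/3$. We begin by recalling the change of variables of \cite[Section 2]{MMT}, with a proof.

\begin{prop}\label{Lag}
The function $G=\tilde u/w$ is smooth and positive on $[-1,1]$. It satisfies $G=1/Z_y$ and
\begin{equation}\label{Geq}
G_t=-G^2V',\qquad G(t,\pm1)=1,\qquad\text{where } V=(G\partial_y)^3(wG).
\end{equation}
\end{prop}

\begin{proof}
In the interior, $Z$ is smooth by the implicit function theorem. Near the left contact point, Taylor's formula and \eqref{tfe2} give $\int_{\lambda_-}^xu=(x-\lambda_-)^2p(t,x)$, with $p$ smooth and $p(t,\lambda_-)=1/2$. Taking square roots in the definition of $Z$, we obtain
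\[
(Z-\lambda_-)\sqrt{p(t,Z)}=(1+y)\sqrt{(2-y)/6}.
\]
The implicit function theorem now shows that $Z$ is smooth up to $y=-1$, with $Z_y(t,-1)=1$. Since $u$ and $w$ have the same mass, the same argument applies at $y=1$.

Differentiating the definition of $Z$ in $y$ and in $t$ gives $\tilde uZ_y=w$ and $Z_t=u_{xxx}(t,Z)$. Hence $G=1/Z_y$, and $\partial_x$ becomes $G\partial_y$ in the new variable. It follows that $Z_t=V$ and $G_t=-G^2Z_{ty}=-G^2V'$.
\end{proof}

Set $g=G-1$, so that $g(t,\pm1)=0$ and $E=\frac12\|g'\|_2^2$. We introduce
\begin{equation}\label{ABD}
A=G^2g'',\qquad B=G(g')^2,\qquad D=\int\big(w(A')^2+8A^2\big).
\end{equation}
To leading order in $g$, the quantity $D$ is the dissipation of \cite{MMT}.

\begin{prop}\label{Id}
We have
\begin{equation}\label{Energy}
\frac{dE}{dt}+D+2A(t,1)^2+2A(t,-1)^2=R_1+R_2+R_3+R_4,
\end{equation}
where
\begin{align*}
R_1&=\int g\,\big(8A^2-w(A')^2\big), & R_2&=32\int y\,gAA',\\
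R_3&=-\int wg'(2A+B)A', & R_4&=-\int(14yg'+25G)AB.
\end{align*}
\end{prop}

\begin{proof}
From \eqref{ABD} we read off the two rules
\[
(G^2g')'=A+2B,\qquad GB'=g'(2A+B).
\]
Put $J=G(A+B)'=GA'+g'(2A+B)$. Successive differentiations give
\begin{align*}
(G\partial_y)(wG)&=-yG^2+wGg',\\
(G\partial_y)^2(wG)&=-G^3-3yG^2g'+w(A+B),\\
V&=-6G^3g'-yG(4A+7B)+wJ,\\
V'&=(wJ)'-y(4GA'+18g'A)-10GA-(14yg'+25G)B.
\end{align*}
Since $g_t$ vanishes at $y=\pm1$, equation \eqref{Geq} yields $dE/dt=-\int g''g_t=\int AV'$. As $w(\pm1)=0$, this becomes
\begin{equation}\label{pre}
\frac{dE}{dt}=-\int wG(A')^2+R_3-\int y\,\big(4GAA'+18g'A^2\big)-10\int GA^2+R_4 .
\end{equation}
In the middle integral we move the derivative off $g$ by writing
\[
4GAA'+18g'A^2=\big((2+18g)A^2\big)'-32gAA'.
\]
An integration by parts, with $g(t,\pm1)=0$, then gives
\[
-\int y\,\big(4GAA'+18g'A^2\big)=-2A(t,1)^2-2A(t,-1)^2+\int(2+18g)A^2+R_2 .
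\]
Inserting this into \eqref{pre} and using $G=1+g$, we arrive at \eqref{Energy}.
\end{proof}

\section{Useful tools}

The following inequality is classical. It reflects the fact that $w$ is the diagonal of the Dirichlet Green function of $-\partial_y^2$ on $(-1,1)$.

\begin{lem}\label{Green}
If $f\in C^1([-1,1])$ and $f(\pm1)=0$, then $|f(y)|\le\sqrt{w(y)}\,\|f'\|_2$ for all $y\in[-1,1]$.
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality to
\[
f(y)=\frac{1-y}{2}\int_{-1}^yf'-\frac{1+y}{2}\int_y^1f',
\]
and note that $\frac14(1-y)^2(1+y)+\frac14(1+y)^2(1-y)=w(y)$.
\end{proof}

\begin{lem}\label{Bounds}
At any time at which $\eps:=\|g'\|_2=\sqrt{2E}\le1/50$, we have
\begin{itemize}
\item[(i)] $|g|\le\eps\sqrt w\le\eps$;
\item[(ii)] $\sqrt w\,|A|\le\sqrt D$;
\item[(iii)] $|B|\le3\eps\|A\|_2\le\sqrt D$;
\item[(iv)] $20E\le D$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is Lemma \ref{Green} for $f=g$. In particular $1-\eps\le G\le1+\eps$, so that
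\begin{equation}\label{gA}
\|g''\|_2\le(1-\eps)^{-2}\|A\|_2 .
\end{equation}

(ii) Lemma \ref{Green} for $f=wA$ gives
\[
\sqrt w\,|A|\le\|wA'-yA\|_2\le\tfrac1{\sqrt2}\|\sqrt w\,A'\|_2+\|A\|_2\le\big(\tfrac12+\tfrac18\big)^{1/2}\sqrt D\le\sqrt D .
\]

(iii) By Rolle's theorem $g'$ has a zero, so $(g')^2\le2\int|g'g''|\le2\eps\|g''\|_2$. By \eqref{gA},
\[
|B|\le2\eps(1+\eps)(1-\eps)^{-2}\|A\|_2\le3\eps\|A\|_2\le\sqrt D.
\]

(iv) By (i), $\eps^2=-\int gg''\le\eps\sqrt{2/3}\,\|g''\|_2$, that is, $3E\le\|g''\|_2^2$. Hence \eqref{gA} gives $D\ge8\|A\|_2^2\ge24(1-\eps)^4E\ge20E$.
\end{proof}

\section{The energy estimate}

\begin{prop}\label{EnEs}
At any time at which $E\le1/5000$, we have
\[
\frac{dE}{dt}\le-\frac12D\le-10E.
\]
\end{prop}

\begin{proof}
The hypothesis says that $\eps\le1/50$, so Lemma \ref{Bounds} applies. We use part (i) for $R_1$ and $R_2$, parts (ii) and (iii) for $R_3$, and part (iii) for $R_4$. The Cauchy--Schwarz inequality gives
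\begin{align*}
|R_1|&\le\|g\|_\infty D\le\eps D,\\
|R_2|&\le32\eps\,\|A\|_2\,\|\sqrt w\,A'\|_2\le6\eps D,\\
|R_3|&\le\|g'\|_2\,\|\sqrt w\,(2A+B)\|_\infty\,\|\sqrt w\,A'\|_2\le3\eps D,\\
|R_4|&\le\|14yg'+25G\|_2\,\|A\|_2\,\|B\|_\infty\le120\eps\|A\|_2^2\le15\eps D.
\end{align*}
In the second line we used $4\sqrt2\,\|A\|_2\|\sqrt w\,A'\|_2\le D$. In the fourth we used $\|14yg'+25G\|_2\le14\eps+25\sqrt2\,(1+\eps)\le40$. The four bounds add up to $25\eps D\le D/2$, so \eqref{Energy} gives $dE/dt\le-D/2$. The second inequality is Lemma \ref{Bounds}(iv).
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $[0,T)$ be the maximal interval on which $E<1/5000$. By continuity, $T>0$. By Proposition \ref{EnEs}, the function ${\rm e}^{10t}E(t)$ is nonincreasing on $[0,T)$. If $T$ were finite, we would have $E(T)\le E(0)<1/5000$, which contradicts maximality. Hence $T=\infty$, and $E(t)\le E(0){\rm e}^{-10t}$ for all $t\ge0$.
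\end{proof}

\begin{proof}[Proof of Corollary \ref{Conv}]
Lemma \ref{Bounds}(i) gives $|g|\le\sqrt E<1/2$. Therefore
\[
|\tilde u-w|=w|g|\le\sqrt E,\qquad |Z_y-1|=|g|/G\le2\sqrt E .
\]
The substitution $x=Z(t,y)$ shows that $\int w\,(Z-y)=\mu=0$, so $Z-y$ vanishes somewhere in $[-1,1]$. Thus $|Z-y|\le4\sqrt E$ on $[-1,1]$, and in particular $|\lambda_\pm\mp1|\le4\sqrt E$. It remains to apply Theorem \ref{Main}.
\end{proof}

\begin{rem}
{\rm The condition $\mu=0$ is used only in Corollary \ref{Conv}. Moreover, the proof of Theorem \ref{Main} needs smoothness only for $t>0$, provided that $E$ is continuous at $t=0$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{CU} E. A. Carlen and S. Ulusoy, \emph{Asymptotic equipartition and long time behavior of solutions of a thin-film equation}, J. Differential Equations \textbf{241} (2007), 279--292.

\bibitem{CT} J. A. Carrillo and G. Toscani, \emph{Long-time asymptotics for strong solutions of the thin film equation}, Comm. Math. Phys. \textbf{225} (2002), 551--571.

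\bibitem{Ess} E. Esselborn, \emph{Relaxation rates for a perturbation of a stationary solution to the thin-film equation}, SIAM J. Math. Anal. \textbf{48} (2016), 349--396.

\bibitem{GO} L. Giacomelli and F. Otto, \emph{Rigorous lubrication approximation}, Interfaces Free Bound. \textbf{5} (2003), 483--529.

\bibitem{Gnann} M. V. Gnann, \emph{Well-posedness and self-similar asymptotics for a thin-film equation}, SIAM J. Math. Anal. \textbf{47} (2015), 2868--2902.

\bibitem{GI} M. V. Gnann and S. Ibrahim, \emph{Well-posedness and stability of the self-similar profile for a thin-film equation with gravity}, preprint (2026), arXiv:2602.16549.

\bibitem{GLN} M. V. Gnann, C. Lienstromberg and K. Nik, \emph{Strong solutions and stability for a thin-film equation of shear-thinning fluids with contact line in partial wetting}, preprint (2026), arXiv:2604.22590.

\bibitem{KM} H. Kn\"upfer and N. Masmoudi, \emph{Darcy's flow with prescribed contact angle: well-posedness and lubrication approximation}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 589--646.

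\bibitem{MMT} M. Majdoub, N. Masmoudi and S. Tayachi, \emph{Relaxation to equilibrium in the one-dimensional thin-film equation with partial wetting and linear mobility}, Comm. Math. Phys. \textbf{385} (2021), 837--857; arXiv:2007.10475.

\bibitem{Otto} F. Otto, \emph{Lubrication approximation with prescribed nonzero contact angle}, Comm. Partial Differential Equations \textbf{23} (1998), 2077--2164.

\bibitem{OW} F. Otto and M. G. Westdickenberg, \emph{Relaxation to equilibrium in the one-dimensional Cahn--Hilliard equation}, SIAM J. Math. Anal. \textbf{46} (2014), 720--756.

\end{thebibliography}

\end{document}
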